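\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\ci}{\mathcal C^I}
\newcommand{\cf}{\mathcal C^F}
\newcommand{\ri}{r^I}
\newcommand{\rf}{r^F}
\newcommand{\ki}{k^I}
\newcommand{\kf}{k^F}
\newcommand{\nii}{n^I}
\newcommand{\nf}{n^F}
\newcommand{\rs}[1]{\langle #1\rangle}

\begin{document}

\title{A Short Proof of the Optimal Split Conversion Bandwidth\\
for MDS Convertible Codes with $\rf<\kf<\ri$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Convertible codes let a storage system change the parameters of its erasure
code without reading all of its data. In the split regime, a codeword of a
$[\ki+\ri,\ki]$ MDS code is turned into several codewords of a
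$[\kf+\rf,\kf]$ MDS code. Wang and Hu recently determined the minimum
bandwidth of a stable linear conversion in the last open range,
$\rf<\kf<\ri$. Their formula has three cases, and their proof combines rank
inequalities for projected column spaces with a separate construction for each
case.

We give a short, self-contained proof of both the bound and its tightness. The
bound follows from a counting argument, which needs no linearity. Tightness
follows from one piggybacking construction on scalar Reed--Solomon codes. The
construction works over every field of size $q\ge\ki+\ri$, provided in the
third case that $\kf$ divides $q-1$.
\end{abstract}

\section{Introduction}

A distributed storage system protects its data by encoding them with an erasure
code and placing the coded symbols on different nodes. The appropriate amount
of redundancy changes as disks age, and following these changes saves storage
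space~\cite{KRG19}. Maturana and Rashmi~\cite{MR22} introduced
\emph{convertible codes} to make such changes cheap. An initial code and a
final code are designed together, so that codewords of the first can be turned
into codewords of the second at a lower cost than re-encoding. We consider the
case in which both codes are MDS.

A conversion may combine several codewords into one (the \emph{merge regime})
or divide one codeword into several (the \emph{split regime}). Its cost may be
counted in nodes accessed or in data transferred. The optimal access cost of
linear MDS conversion was found in~\cite{MR22,MMR20}, and the optimal bandwidth
in the merge regime in~\cite{MR23}.

The study of bandwidth in the split regime began with~\cite{MRsplit}, which
gave an information-flow bound and piggybacking constructions. Let $\ki,\kf$ be
the dimensions of the two codes and $\ri,\rf$ their redundancies. Lower bounds
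that are tight when $\rf\ge\kf$ or $\ri\le\kf$ were proved by Wang and
Hu~\cite{WH25} for linear conversions, and by Singhvi, Chopra and
Rashmi~\cite{SCR25} for systematic codes that need not be linear. Shi and
Fang~\cite{SF26} treated the analogous problem for locally repairable codes,
and Ge \emph{et al.}~\cite{GGCTK} gave bounds for arbitrary pairs of linear
codes.

For stable linear conversions, the range $\rf<\kf<\ri$ was settled by Wang and
Hu~\cite{WH26}. Their lower bound starts from a characterization of conversion
as an inclusion of column spaces, projects these spaces onto groups of
coordinates, and estimates the resulting ranks. They prove tightness with three
constructions. Two of them match selected rows of the final parity matrix with
a Cauchy matrix, and the third passes through an auxiliary two-layer MDS array
code.

The purpose of this paper is to prove their theorem more simply. The proof has
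two parts, and each yields slightly more than the original.
\begin{itemize}
\item \textbf{The lower bound by counting.}
We fix the contents of some nodes and count the codewords that the other nodes
must tell apart. This gives the inequalities of~\cite{WH26} directly, with no
matrices. The bound (Theorem~\ref{thm:lower}) therefore also holds for
nonlinear codes and for nodes that compute before they transmit.

\item \textbf{One construction for the three cases.}
Each of the two codes is given by a one-line formula, namely
\eqref{eq:final} and \eqref{eq:initial}, and is seen to be MDS by decoding
three blocks of columns in turn. Theorem~\ref{thm:upper} covers all the field
sizes and subpacketizations given in~\cite{WH26}, and its condition on the
field does not involve the subpacketization. In the first two cases the field
size is linear in the code length, as asked for in~\cite[Section~5]{WH26}.
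\end{itemize}

The formula for the optimum and the inequalities~\eqref{eq:family} are due to
Wang and Hu, and the tools used here are known. Fixing the nodes outside a set
is the usual cut-set argument of distributed storage~\cite{DGWWR10}. It is
stated for conversions between general linear codes
in~\cite[Theorem~1]{GGCTK}, so the point of Lemma~\ref{lem:family} is the
choice of the sets. Piggybacking is due to Rashmi, Shah and
Ramchandran~\cite{RSR17}. Our final code has the layout that~\cite{MR23} uses
for an initial code, and placing piggybacks on the columns that are read anyway
follows~\cite{MR23,MRsplit}. In the third case we use the coset evaluation
points of Tamo and Barg~\cite{TB14}, as~\cite{WH26} does with a larger
subgroup. The simplification comes from piggybacking the two codes in opposite
directions and linking them by the substitution~\eqref{eq:Z}.

Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:lower} proves the
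lower bound, Section~\ref{sec:construction} gives the construction, and
Section~\ref{sec:conclusion} notes what remains open.

\section{Preliminaries}\label{sec:prelim}

Write $[a]=\{0,\ldots,a-1\}$. An $[n,k,\ell]$ \emph{MDS array code} is a map
$\F_q^{k\ell}\to(\F_q^\ell)^n$, not necessarily linear, such that any $k$ of
the $n$ symbols of a codeword determine the message. By counting, any $k$
symbols then take each of their $q^{k\ell}$ possible values on exactly one
codeword. Each symbol is stored on its own node and consists of $\ell$
\emph{subsymbols}.

\begin{definition}[\cite{MR22,MRsplit}]
Let $\lambda\ge2$, $\ki=\lambda\kf$, $\nii=\ki+\ri$ and $\nf=\kf+\rf$. An
$[\nii,\ki;\nf,\kf;\ell]$ \emph{MDS convertible code} consists of an
$[\nii,\ki,\ell]$ MDS array code $\ci$, an $[\nf,\kf,\ell]$ MDS array code
$\cf$, and a procedure that turns
$\ci(\mathbf m_0,\ldots,\mathbf m_{\lambda-1})$ into
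$\cf(\mathbf m_0),\ldots,\cf(\mathbf m_{\lambda-1})$ as follows. Certain
prescribed final symbols are initial symbols left \emph{unchanged}, and the
others are \emph{new}. Initial node $i$ sends $\beta_i$ elements of $\F_q$
computed from its own symbol, and the new symbols are computed from the data
sent. The \emph{read bandwidth} is $R=\sum_i\beta_i$. The code is
\emph{stable} if it has as many unchanged symbols as its parameters allow.
\end{definition}

We call the conversion \emph{linear} if both codes are linear, the nodes send
stored subsymbols, and the new subsymbols are linear combinations of these.
This is the model of~\cite{WH26}.

A final codeword takes only $q^{\kf\ell}$ values, so it cannot contain $\kf+1$
initial symbols. Different final codewords encode disjoint parts of the
message, so they cannot share an initial symbol. On the other hand, re-encoding
between systematic codes keeps $\ki$ symbols. Hence a stable code has $\ki$
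unchanged nodes, which form $\lambda$ \emph{groups} of size $\kf$, and each
final codeword consists of one group and $\rf$ new symbols. The other $\ri$
initial nodes are \emph{retired}. The amount of data written is always
$\lambda\rf\ell$, so only $R$ has to be minimized.

From now on $1\le\rf<\kf<\ri$. Following~\cite{WH26}, write $\ri=m\kf+\delta$
with $1\le\delta\le\kf$, and put
\[
 h=\lambda-m,\qquad
 \Delta=\ri(\kf-\rf)+\ki\rf,\qquad
 T=\ri+(h-1)\rf,\qquad
 \Gamma=\frac{\ri(m\kf+h\rf)}{\ki\delta}.
\]
The value to be shown optimal is
\[
 R^*=\begin{cases}
 \lambda\rf\ell
   &\text{in Case I: }\ki\le\ri,\\[2mm]
 \dfrac{(\ki)^2\rf}{\Delta}\,\ell
   &\text{in Case II: }\ki>\ri,\ \Gamma\ge1,\\[3mm]
 \left(\dfrac{\ki(h-1)\rf}{T}+\dfrac{\ri\rf(m\kf+h\delta)}{\delta T}\right)\ell
   &\text{in Case III: }\ki>\ri,\ \Gamma<1.
 \end{cases}
\]
In Cases II and III we have $1\le m\le\lambda-1$.

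A matrix is \emph{superregular} if all its square submatrices are nonsingular.
We use the standard fact that $[I\mid M]$ generates an MDS code if and only if
$M$ is superregular~\cite[Ch.~11, Theorem~8]{MS77}. Applied to the transpose,
it shows that if $M\in\F_q^{a\times b}$ is superregular, then any $b$
coordinates of $(z,Mz)$ determine $z\in\F_q^b$.

\begin{lemma}\label{lem:rs}
If $q\ge a+b$ and $\alpha_0,\ldots,\alpha_{b-1}\in\F_q$ are distinct, then
$V=(\alpha_i^{\,j})_{j\in[a],\,i\in[b]}$ is row equivalent to a superregular
matrix.
\end{lemma}

\begin{proof}
Let $W$ be the $a\times a$ Vandermonde matrix of $a$ further distinct elements.
Then $[W\mid V]$, and hence $[I\mid W^{-1}V]$, generates a Reed--Solomon code,
which is MDS.
\end{proof}

\section{A Family of Counting Inequalities and the Lower Bound}
\label{sec:lower}

Fix a stable MDS convertible code. Let $\beta$ be the mean of $\beta_i$ over
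the unchanged nodes and $\sigma$ its mean over the retired nodes, so that
$R=\ki\beta+\ri\sigma$.

\subsection{A Family of Counting Inequalities}

\begin{lemma}\label{lem:family}
For every integer $s$ with $0\le s\le\lambda$, and $p=\min\{s\kf,\ri\}$,
\begin{equation}\label{eq:family}
 p\beta+(\ri-p)\sigma\ \ge\ (\lambda-s)\rf(\ell-\beta).
\end{equation}
\end{lemma}

\begin{proof}
Select $\lambda-s$ groups, and let $U$ consist of $\rf$ nodes from each of
them. Let $V$ consist of $p$ nodes from the other $s$ groups together with
$\ri-p$ retired nodes. Exactly $\ki$ nodes lie outside $V$. Hence for each of
the $q^{|U|\ell}$ possible contents of $U$ there is an initial codeword that
has this content and is zero outside $U\cup V$.

The nodes outside $U\cup V$ send the same data for all these codewords, so the
data sent by $U\cup V$ determine the new symbols. For a selected group, the
$\rf$ new symbols and the $\kf-\rf$ zero symbols determine the final codeword.
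Thus the data sent by $U\cup V$ determine the content of $U$, and
\[
 \sum_{i\in U\cup V}\beta_i\ \ge\ |U|\ell=(\lambda-s)\rf\ell.
\]
Now make all the choices uniformly at random. The unchanged nodes are equally
likely to lie in $U\cup V$, and so are the retired nodes. The left side
therefore has expectation $\bigl((\lambda-s)\rf+p\bigr)\beta+(\ri-p)\sigma$,
which gives~\eqref{eq:family}.
\end{proof}

\subsection{The Lower Bound for $\rf<\kf<\ri$}

\begin{thm}\label{thm:lower}
Every stable $[\nii,\ki=\lambda\kf;\nf,\kf;\ell]$ MDS convertible code with
$\rf<\kf<\ri$, linear or not, has read bandwidth $R\ge R^*$.
\end{thm}

\begin{proof}
Substitute $\sigma=(R-\ki\beta)/\ri$ into~\eqref{eq:family}. For $s=0$ it
becomes
\begin{equation}\label{eq:s0}
 R\ \ge\ \lambda\rf\ell+\lambda(\kf-\rf)\beta,
\end{equation}
which settles Case~I. If $\ki>\ri$, then for $s=m$ it reads
$m\kf\beta+\delta\sigma\ge h\rf(\ell-\beta)$ and becomes
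\begin{equation}\label{eq:sm}
 R\ \ge\ \frac{h\rf\ri}{\delta}\,\ell+\ki(1-\Gamma)\beta.
\end{equation}
In each remaining case we compare $(\beta,\sigma)$ with a point
$(\beta^*,\sigma^*)$ satisfying $\ki\beta^*+\ri\sigma^*=R^*$.

In Case~II take
\begin{equation}\label{eq:pointII}
 \beta^*=\frac{\rf(\ki-\ri)}{\Delta}\,\ell,\qquad
 \sigma^*=\frac{\rf\ki}{\Delta}\,\ell,\qquad\text{so that}\quad
 \ell-\beta^*=\frac{\ri\kf}{\Delta}\,\ell.
\end{equation}
For $s\in\{0,m\}$, both sides of~\eqref{eq:family} equal
$(\lambda-s)\rf\ri\kf\ell/\Delta$ at this point. Hence the right sides of
\eqref{eq:s0} and \eqref{eq:sm} both equal $R^*$ at $\beta=\beta^*$. The first
is increasing in $\beta$, and the second is nonincreasing because $\Gamma\ge1$.
So $R\ge R^*$ follows from~\eqref{eq:s0} if $\beta\ge\beta^*$, and
from~\eqref{eq:sm} otherwise.

In Case~III take
\begin{equation}\label{eq:pointIII}
 \beta^*=\frac{(h-1)\rf}{T}\,\ell,\qquad
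 \sigma^*=\frac{\rf(m\kf+h\delta)}{\delta T}\,\ell,\qquad\text{so that}\quad
 \ell-\beta^*=\frac{\ri}{T}\,\ell.
\end{equation}
For $s=m$, both sides of~\eqref{eq:family} equal $h\rf\ri\ell/T$ at this point.
Hence the right side of~\eqref{eq:sm} equals $R^*$ at $\beta=\beta^*$, and it
is increasing in $\beta$ because $\Gamma<1$. Finally, \eqref{eq:family} for
$s=m+1$ says $\ri\beta\ge(h-1)\rf(\ell-\beta)$, that is, $\beta\ge\beta^*$. So
$R\ge R^*$.
\end{proof}

\section{An Explicit Construction Attaining the Lower Bound}
\label{sec:construction}

\begin{thm}\label{thm:upper}
Let $\rf<\kf<\ri$, and let $q\ge\nii$ be a prime power. Assume that
\begin{itemize}
\item in Case I, $\kf\mid\ell$ or $\ri\mid\lambda\rf\ell$;
\item in Case II, $\Delta\mid\ell$;
\item in Case III, $\delta T\mid\ell$ and $\kf\mid q-1$.
\end{itemize}
Then there is a stable $[\nii,\ki=\lambda\kf;\nf,\kf;\ell]$ MDS convertible
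code over $\F_q$ with a linear conversion of read bandwidth $R^*$.
\end{thm}

The alternative $\ri\mid\lambda\rf\ell$ in Case~I is not needed for tightness.
We include it because it is the condition used in~\cite{WH26}, and we treat it
in Section~\ref{sec:conversion}. Otherwise, by stacking independent copies of a
code, it suffices to treat the values of $\ell$ in the following table, which
also defines the integers $e,c,\tau,w,\beta$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|cc|ccc}
 \text{Case}&\ell&e&c&\tau&w&\beta\\\hline
 \text{I}&\kf&\kf&0&\kf-\rf&\rf&0\\
 \text{II}&\Delta&\kf&\ki-\ri&(\kf-\rf)\ri&\rf\ri&\rf c\\
 \text{III}&\delta T&\delta&(h-1)\delta&(\delta-\rf)\ri&\rf\ri&\rf c
\end{array}
\]
In Case~III, the inequalities $\ri>\kf$ and $m\kf+h\rf\ge\lambda\rf$ give
$1>\Gamma>\rf/\delta$. Thus in every case
\begin{equation}\label{eq:sizes}
 \rf<e\le\kf,\qquad \ell=\tau+w+\beta,\qquad
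 \rf\tau=(e-\rf)w,\qquad \ri\beta=cw.
\end{equation}

\subsection{The Scalar Codes}

Write $z\in\F_q^{\ki}$ as $(z_0,\ldots,z_{\lambda-1})$, where
$z_t=(z_{t,i})_{i\in[\kf]}$.

\begin{lemma}\label{lem:scalar}
There are superregular matrices $P\in\F_q^{\ri\times\ki}$ and
$L\in\F_q^{e\times\kf}$, and a matrix $H\in\F_q^{c\times\ki}$, such that
$Lz_0,\ldots,Lz_{\lambda-1}$ are linear functions of $(Pz,Hz)$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:rs} applies to both sizes, since $e+\kf\le\ki+\ri\le q$. In
Cases I and~II take any superregular $P$ and $L$, and let $Hz$ be the first $c$
coordinates of $z$. As $c+\ri\ge\ki$, the pair $(Pz,Hz)$ determines $z$.

In Case~III let $\gamma$ generate $\F_q^\times$, let $\omega\in\F_q^\times$
have order $\kf$, and put $\alpha_{t,i}=\gamma^t\omega^i$ for $t\in[\lambda]$
and $i\in[\kf]$. The elements $\theta_t=\gamma^{t\kf}=\alpha_{t,i}^{\kf}$ are
distinct because $\lambda\kf\le q-1$, so the $\alpha_{t,i}$ are distinct too.
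Take $P$ and $L$ from Lemma~\ref{lem:rs}, applied to the points $\alpha_{t,i}$
and to the points $\omega^i$ respectively. Then $Pz$ determines the sums
$S_\nu=\sum_{t,i}\alpha_{t,i}^{\nu}z_{t,i}$ for $0\le\nu<\ri=m\kf+\delta$.
Consider
\[
 S_{j\kf+a}=\sum_{t\in[\lambda]}\theta_t^{\,j}
 \Bigl(\gamma^{ta}\sum_{i\in[\kf]}\omega^{ia}z_{t,i}\Bigr),
 \qquad j\in[\lambda],\ a\in[\delta].
\]
Those with $j\le m$ are known from $Pz$. Let $Hz$ list the other
$(h-1)\delta=c$ of them. For fixed $a$ these equations form a nonsingular
Vandermonde system, which yields $\sum_i\omega^{ia}z_{t,i}$ for every $t$. As
$a$ ranges over $[\delta]$, these sums determine $Lz_t$.
\end{proof}

Let $F$ consist of the first $\rf$ rows of $L$, and $F'$ of the other $e-\rf$
rows. Then $F$ is superregular. Since $L$ has full row rank, we may fix a right
inverse $L^+$.

For a matrix $M$, let $\rs{M}$ be the matrix that has the same entries, read
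row by row, in the shape required by the formula where it appears.
By~\eqref{eq:sizes}, we can pass in this way between the shapes
$(e-\rf)\times w$ and $\rf\times\tau$, and between $c\times w$ and
$\ri\times\beta$.

\subsection{Construction of the Final Code $\cf$}

Write the message $\mathbf m_t$ as a $\kf\times\ell$ matrix
$[A_t\mid B_t\mid C_t]$ whose blocks have $\tau$, $w$ and $\beta$ columns. Its
rows are the systematic symbols. The parity symbols are the $\rf$ rows of
\begin{equation}\label{eq:final}
 \bigl[\;FA_t+\rs{F'B_t}\;\bigm|\;FB_t\;\bigm|\;FC_t\;\bigr].
\end{equation}
This code is MDS. Indeed, since $F$ is superregular, any $\kf$ symbols give
$B_t$ and $C_t$, one column at a time. After $\rs{F'B_t}$ is subtracted, they
give $A_t$ in the same way.

Now define the $\kf\times w$ matrix
\begin{equation}\label{eq:Z}
 Z_t=B_t+L^+\begin{bmatrix}0_{\rf\times w}\\ \rs{FA_t}\end{bmatrix}.
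\end{equation}
Then $FZ_t=FB_t$ and $F'Z_t=F'B_t+\rs{FA_t}$, so~\eqref{eq:final} equals
\begin{equation}\label{eq:finalZ}
 \bigl[\;\rs{F'Z_t}\;\bigm|\;FZ_t\;\bigm|\;FC_t\;\bigr].
\end{equation}
In particular, the final parity symbols are linear functions of $LZ_t$ and
$C_t$.

\subsection{Construction of the Initial Code $\ci$}

Let $A,B,C,Z$ be obtained by stacking the matrices $A_t,B_t,C_t,Z_t$ over
$t\in[\lambda]$. The systematic symbols are the $\ki$ rows of
$[A\mid B\mid C]$, and the parity symbols are the $\ri$ rows of
\begin{equation}\label{eq:initial}
 \bigl[\;PA\;\bigm|\;PZ\;\bigm|\;PC+\rs{HZ}\;\bigr].
\end{equation}
This code is MDS as well. Since $P$ is superregular, any $\ki$ symbols give
$A$. By~\eqref{eq:Z}, $Z-B$ is then known, so each available systematic symbol
gives its row of $Z$. Together with the available rows of $PZ$, these give $Z$
and hence $B$. After $\rs{HZ}$ is subtracted, the last block gives $C$.

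\subsection{Conversion and Field Size}\label{sec:conversion}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Keep all $\ki$ systematic symbols, so that the code is stable. In Cases II
and~III, read $C$ from the systematic nodes and the last two blocks
of~\eqref{eq:initial} from the parity nodes. Subtracting $PC$ reveals $HZ$.
Lemma~\ref{lem:scalar}, applied to each column of $Z$, gives every $LZ_t$, and
\eqref{eq:finalZ} gives the new symbols. Each unchanged node sends $\beta$
subsymbols and each retired node sends $w+\beta$. By the table,
$(\beta,w+\beta)$ is the point \eqref{eq:pointII} in Case~II and the point
\eqref{eq:pointIII} in Case~III, so $R=R^*$.

In Case~I the third block is empty, and $\ki$ rows of $PZ$ already determine
$Z$. Reading only these rows gives $R=\ki w=\lambda\rf\ell=R^*$.

It remains to treat Case~I under the condition $\ri\mid\lambda\rf\ell$. Keep
$e=\kf$ and $c=\beta=0$, and take $w=\lambda\rf\ell/\ri$ and $\tau=\ell-w$. Now
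$FA_t$ has $d=\rf\ell-\kf w$ more entries than $F'B_t$, where
$\lambda d=(\ri-\ki)w\ge0$. Append $d$ zeros to the entries of $F'B_t$
in~\eqref{eq:final}, and omit the last $d$ entries of $FA_t$ in~\eqref{eq:Z}.
The new subsymbols of group $t$ are then the entries of $LZ_t$ and the $d$
omitted entries. Add the $\lambda d$ omitted entries, one to each position, to
the last $\ri-\ki$ rows of $PZ$ in~\eqref{eq:initial}. They depend only on $A$,
so both codes are decoded as before. To convert, read the whole second block
of~\eqref{eq:initial}, at a cost of $\ri w=\lambda\rf\ell$. Its first $\ki$
rows give $Z$, and the other rows then give the omitted entries.
\end{proof}

\begin{remark}
In Cases I and II, $q$ may be taken to be a power of two below $2\nii$. In
Case~III, any prime $q\equiv1\pmod D$ will do, where
$D=\kf\lceil\nii/\kf\rceil\le2\nii$. Linnik's theorem~\cite{Linnik} states that
the least such prime is $O(D^{L_0})$ for an absolute constant $L_0$, so
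$q=O((\nii)^{L_0})$ suffices. The corresponding field sizes in~\cite{WH26} are
$O(\nii\ell)$ and $O((\nii\ell)^{L_0})$. For example,
$(\lambda,\kf,\rf,\ri)=(11,3,1,5)$ falls in Case~III, with $\ell=28$ and
$R^*=709$. Theorem~\ref{thm:upper} allows $q=43$, while the condition
in~\cite{WH26} requires $q>684$.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

Theorems~\ref{thm:lower} and~\ref{thm:upper} recover the result of Wang and Hu:
for $\rf<\kf<\ri$ and suitable $\ell$ and $q$, both polynomial in $\nii$, the
least read bandwidth of a stable split conversion is $R^*$, and the least total
bandwidth is $R^*+\lambda\rf\ell$. They also show that neither nonlinear codes
nor computation at the nodes can lower these values.

Two questions from~\cite{WH26} are not settled here. The condition
$\kf\mid q-1$ in Case~III keeps us from proving a field size that is linear in
$\nii$ uniformly in $\kf$. We have also not determined the optimum for values
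of $\ell$ outside Theorem~\ref{thm:upper}.

\end{document}
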